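\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sy}[1]{{\sf S}_{#1}}
\newcommand{\sym}[1]{{\sf Sym}\,#1}
\renewcommand{\wr}{\,{\sf wr}\,}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Longest paths and groups of simple diagonal type]
{Longest paths, product actions, and permutation groups of simple diagonal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Praeger and Schneider
that a wreath product in product action, finite or infinite, has no
quasiprimitive subgroup of simple diagonal type. Their analysis of strip
factorisations and uniform automorphisms is replaced by one observation: in a
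natural graph on the simple factors of the socle, the factor at the end of a
longest path acts on at most one coordinate.
\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

The inclusion problem for primitive and quasiprimitive permutation groups asks
when a group of one O'Nan--Scott type can lie inside a group of another. This
note concerns groups of simple diagonal type and wreath products in product
action, both of which are defined in Section~\ref{section:sd}.

Inclusions of the former in the latter were ruled out for finite primitive
groups by Praeger~\cite{incl}, and for finite quasiprimitive groups by
Baddeley, Praeger and Schneider~\cite[Corollary~1.3]{transcs}. The argument
in~\cite{transcs} needs the classification of finite simple groups, which
enters through~\cite[Lemma~2.2]{quasi}. Praeger and
Schneider~\cite[Theorem~1.1]{uniform} later dispensed with both the
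classification and finiteness. Since the type of a group is preserved by
permutational isomorphisms, their theorem can be stated as follows.

\begin{theorem}\label{mainth}
Let $\Gamma$ be a finite or infinite set with $|\Gamma|\geq 2$, and let
$\ell\geq 2$ be an integer. Then $\sym\Gamma\wr\sy\ell$, in its product action
on $\Gamma^\ell$, has no quasiprimitive subgroup of simple diagonal type.
\end{theorem}

The proof in~\cite{uniform} is the simplest earlier one that we know in this
generality. It uses Scott's Lemma to decompose the stabilisers of the
coordinates of a point into diagonal subgroups, called strips. Its main step,
\cite[Proposition~3.1]{uniform}, shows that distinct strips cannot overlap. To
do so, it extends an overlapping pair to a cycle of strips, and projects this
cycle to a factorisation of a direct power of a simple group. Such
factorisations are then analysed by means of uniform automorphisms
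\cite[Lemmas~2.3 and~2.4]{uniform}; see also~\cite[Section~4.8]{book}.

We need none of these steps. The simple factors of the socle are conjugate, and
so it is enough to understand a single, well-chosen factor. The next result
provides one.

\begin{proposition}\label{onefactor}
Let $T$ be a non-abelian simple group and let $k\geq 2$. Suppose that $T^k$
acts on each of the sets $\Gamma_1,\ldots,\Gamma_\ell$, that the resulting
action on $\Gamma_1\times\cdots\times\Gamma_\ell$ is transitive, and that
$\{(t,\ldots,t)\mid t\in T\}$ fixes a point of this product. Then some simple
direct factor of $T^k$ acts non-trivially on at most one of the $\Gamma_j$.
\end{proposition}

We prove Proposition~\ref{onefactor} in Section~\ref{section:path} and deduce
Theorem~\ref{mainth} in Section~\ref{section:sd}. The factorisation results
of~\cite{uniform}, which have other applications, are neither used nor
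reproved.

Although the proof quotes no result from the literature, several of its
ingredients are borrowed. Lemma~\ref{link} is a fragment of Scott's
Lemma~\cite[p.~328]{scott}, and we prove it by a standard commutator argument,
found for instance in~\cite[Section~4]{transcs}. The subgroups $K_j$ below are
those of the cartesian systems in~\cite{cs}, and the reduction to the base
group is taken from~\cite[Proposition~2.1]{cs} and~\cite[Section~4]{uniform}.
Following equalities of entries along a chain of diagonal subgroups is also an
idea in~\cite{uniform}, which uses a graph whose vertices are strips. What is
new here is to apply the familiar longest path argument to a graph on the
simple factors, and to test the factor at the end of the path against a single
point of the cartesian product.

\section{Diagonal subgroups and actions on cartesian products}
\label{section:path}

In this section $T$ is a non-abelian simple group, possibly infinite, and
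$M=T^k$ for some integer $k\geq 2$. We write $x_i$ for the $i$-th entry of
$x\in M$ and $T_i$ for the $i$-th direct factor of $M$, and we set
$$
D=\{(t,\ldots,t)\mid t\in T\}.
$$
Groups act on the right. We say that a subgroup $K$ of $M$ {\em links} two
distinct indices $a,b\in\{1,\ldots,k\}$ if $x_a=x_b$ for all $x\in K$.

\begin{lemma}\label{link}
If $D\leq K\leq M$ and $T_i\not\leq K$, then $K$ links $i$ to some other index.
\end{lemma}
\begin{proof}
Suppose not, and let $\sigma:K\to T$ be the surjective homomorphism
$x\mapsto x_i$. For $a\neq i$, consider the normal subgroup
$L_a=\{x\in K\mid x_a=1\}$ of $K$. Some $x\in K$ has $x_i\neq x_a$, and then
$x\cdot(x_a,\ldots,x_a)^{-1}$ is an element of $L_a$ with non-trivial $i$-th
entry. As $T$ is simple, $L_a\sigma=T$. If $L$ and $L'$ are normal subgroups
of $K$ that both map onto $T$, then so does $L\cap L'$, because
$$
(L\cap L')\sigma\geq[L,L']\sigma=[T,T]=T.
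$$
Hence $K\cap T_i=\bigcap_{a\neq i}L_a$ maps onto $T$. This means that
$T_i\leq K$, a contradiction.
\end{proof}

By a {\em path} in a graph we mean a non-empty sequence of distinct vertices in
which consecutive terms are adjacent.

\begin{proof}[Proof of Proposition~\ref{onefactor}]
Let $\omega=(\gamma_1,\ldots,\gamma_\ell)$ be a point fixed by $D$, and let
$K_j$ be the stabiliser of $\gamma_j$ in the action of $M$ on $\Gamma_j$, so
that $D\leq K_j$. Since $M$ is transitive on $\Gamma_j$, the normal subgroup
$T_i$ acts trivially on $\Gamma_j$ if and only if $T_i\leq K_j$.

Form a graph on $\{1,\ldots,k\}$ by joining two indices whenever some $K_j$
links them. Choose a longest path in this graph, and renumber the factors of
$M$ so that the path is $1,2,\ldots,r$. Every neighbour of $1$ lies in
$\{2,\ldots,r\}$, since otherwise the path could be extended. We show that
$T_1$ is the required factor.

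Suppose that $T_1$ acts non-trivially on two of the sets, say $\Gamma_1$ and
$\Gamma_2$. By Lemma~\ref{link}, $K_1$ links $1$ to some index $a$, and $K_2$
links $1$ to some index $b$, possibly equal to $a$. These are neighbours of
$1$, and so $a,b\in\{2,\ldots,r\}$. Let $u=(t,1,\ldots,1)\in T_1$ with
$t\neq 1$. By transitivity, there is $y\in M$ such that
$$
\omega y=(\gamma_1,\gamma_2u,\ldots,\gamma_\ell u).
$$
Set $z=yu^{-1}$. Then
$$
y\in K_1,\qquad z\in K_2\cap\cdots\cap K_\ell,\qquad
y_i=z_i\ \mbox{ for all }i\geq 2.
$$
If $2\leq i<r$, then some $K_j$ links $i$ and $i+1$. This $K_j$ contains $y$
or $z$, and in either case $y_i=y_{i+1}$. Thus $y_2=\cdots=y_r$, and in
particular $y_a=y_b$. Using $y\in K_1$ and $z\in K_2$, we obtain
$$
y_1=y_a=y_b=z_b=z_1=y_1t^{-1},
$$
which contradicts $t\neq 1$.
\end{proof}

The conclusion of Proposition~\ref{onefactor} need not hold for every factor,
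as the usual coordinates for a diagonal action show
(see~\cite[Section~1.3]{geometry}).

\begin{example}\label{ex}
Let $\Gamma_1=\Gamma_2=T$, and let $x\in T^3$ act on $\Gamma_j$ by
$\gamma\mapsto x_3^{-1}\gamma x_j$. Then $T^3$ is transitive on
$\Gamma_1\times\Gamma_2$, and the stabiliser of $(1,1)$ is $D$. The graph in
the proof above is the path $1,3,2$. Each of the end factors $T_1$ and $T_2$
acts non-trivially on just one set, while $T_3$ acts non-trivially on both.
\end{example}

\section{Quasiprimitive groups of simple diagonal type}\label{section:sd}

A group $G\leq\sym\Omega$ is {\em quasiprimitive} if it has no intransitive
normal subgroup other than $1$. Such a group has {\em simple diagonal type} if
it has a unique minimal normal subgroup $M=T_1\times\cdots\times T_k$, with the
$T_i$ non-abelian and simple, and a point stabiliser $M_\omega$ is a simple
group that projects onto each $T_i$.

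We record two standard consequences of the definition. First, the projections
$M_\omega\to T_i$ are isomorphisms. Using them to identify every $T_i$ with one
group $T$, we have $M=T^k$ and $M_\omega=D$, as in
Section~\ref{section:path}; here $k\geq 2$ because $M_\omega\neq M$. Second,
the $T_i$ are conjugate in $G$. Indeed, a normal subgroup $N$ of $M$ with
non-trivial $i$-th projection contains $[N,T_i]=T_i$, so the $T_i$ are
precisely the minimal normal subgroups of $M$. Hence $G$ permutes them, and it
does so transitively by the minimality of $M$.

The wreath product $W=\sym\Gamma\wr\sy\ell$ is the semidirect product of its
{\em base group} $B=(\sym\Gamma)^\ell$ and $\sy\ell$. In the {\em product
action} on $\Gamma^\ell$, the $j$-th factor of $B$ acts on the $j$-th
coordinate, and $\sy\ell$ permutes the coordinates.

\begin{proof}[Proof of Theorem~\ref{mainth}]
Suppose that $G\leq W$ is quasiprimitive of simple diagonal type, and let
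$M=T^k$ and $\omega=(\gamma_1,\ldots,\gamma_\ell)$ be as above. Thus $M$ is
transitive on $\Gamma^\ell$ and $M_\omega=D$.

If $M\cap B=1$, then $M$ embeds in $\sy\ell$, and so $|\Gamma|^\ell$ is finite
and divides $\ell!$. This is impossible, since the exponent of any prime $p$ in
$\ell!$ is $\sum_{n\geq 1}\lfloor\ell/p^n\rfloor<\ell$. Hence, by minimality,
$M\leq B$; that is, $M$ acts on each coordinate separately.

By Proposition~\ref{onefactor}, some $T_i$ acts non-trivially on at most one
coordinate. In other words, it lies in one of the $\ell$ factors $\sym\Gamma$
of $B$. Since $W$ permutes these factors by conjugation and the $T_i$ are
conjugate in $G$, the same is true of every $T_i$.

Write $M=U\times V$, where $U$ is the product of those $T_i$ that lie in the
first factor of $B$, and $V$ is the product of the others. Then $V$ acts
trivially on the first coordinate, and $U$ acts trivially on all the remaining
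ones. As $|\Gamma|\geq 2$ and $\ell\geq 2$, neither $U$ nor $V$ is transitive.
So neither equals $M$, and both are non-trivial. Now take
$d=(t,\ldots,t)\in D$ with $t\neq 1$, and write $d=uv$ with $u\in U$ and
$v\in V$. The element $u$ fixes the coordinates $\gamma_2,\ldots,\gamma_\ell$
of $\omega$ because $u\in U$, and it fixes $\gamma_1$ because $u=dv^{-1}$.
Therefore $u\in M_\omega=D$. However, $u$ has an entry equal to $t$ and an
entry equal to $1$, so $u\notin D$. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{9}

\bibitem{quasi}
R.~W. Baddeley and C.~E. Praeger,
On primitive overgroups of quasiprimitive permutation groups,
{\em J. Algebra} {\bf 263} (2003), 294--344.

\bibitem{cs}
R.~W. Baddeley, C.~E. Praeger and C.~Schneider,
Transitive simple subgroups of wreath products in product action,
{\em J. Aust. Math. Soc.} {\bf 77} (2004), 55--72.

\bibitem{transcs}
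R.~W. Baddeley, C.~E. Praeger and C.~Schneider,
Innately transitive subgroups of wreath products in product action,
{\em Trans. Amer. Math. Soc.} {\bf 358} (2006), 1619--1641.

\bibitem{geometry}
R.~A. Bailey, P.~J. Cameron, C.~E. Praeger and C.~Schneider,
The geometry of diagonal groups,
{\em Trans. Amer. Math. Soc.} {\bf 375} (2022), 5259--5311.

\bibitem{incl}
C.~E. Praeger,
The inclusion problem for finite primitive permutation groups,
{\em Proc. London Math. Soc. (3)} {\bf 60} (1990), 68--88.

\bibitem{uniform}
C.~E. Praeger and C.~Schneider,
Group factorisations, uniform automorphisms, and permutation groups of simple
diagonal type, {\em Israel J. Math.} {\bf 228} (2018), 1001--1023.
Results are numbered as in arXiv:1611.01103.

\bibitem{book}
C.~E. Praeger and C.~Schneider,
{\em Permutation Groups and Cartesian Decompositions},
London Math. Soc. Lecture Note Ser. 449, Cambridge University Press, 2018.

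\bibitem{scott}
L.~L. Scott,
Representations in characteristic $p$, in {\em The Santa Cruz Conference on
Finite Groups}, Proc. Sympos. Pure Math. 37, Amer. Math. Soc., 1980, 319--331.

\end{thebibliography}

\end{document}
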